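\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{main}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}

\newcommand\pf{\noindent{\bf Proof.}~~}
\newcommand\qed{~~\hfill$\Box$\medskip}
\newcommand\Gm{\Gamma}
\newcommand\Dl{\Delta}
\newcommand\Lm{\Lambda}
\newcommand\Sg{\Sigma}
\newcommand\Th{\Theta}
\newcommand\Om{\Omega}
\newcommand\ep{\varepsilon}
\newcommand\cQ{{\cal Q}}
\newcommand\cG{{\cal G}}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand\wH{\widehat H}
\newcommand\wG{\widehat G}

\title{Locally $E_7$ graphs and the groups $E_8(q)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Th$ be the graph on the fundamental $SL_2(q)$-subgroups of $E_8(q)$, two of them being adjacent if they commute. The neighbourhood of a vertex of $\Th$ is the analogous graph $\Dl$ of $E_7(q)$. We solve the local recognition problem for $\Th$, for every prime power $q$ and with no hypothesis on automorphisms or finiteness. It turns out that $\Th$ is not determined by $\Dl$. For odd $q$ we construct two further graphs which are locally $\Dl$, on the elements of $2\cdot E_7(q)$ and on the cosets of this group in $2\cdot E_7(q^2)$. For even $q$ we construct one, on the Lie algebra of type $E_7$. We prove that every connected graph which is locally $\Dl$ is either isomorphic to $\Th$ or covered by one of these graphs. In particular, $\Th$ is determined by $\Dl$ and the number of its vertices.
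\end{abstract}

\section{Introduction} \label{s1}

This paper concerns the recognition of groups of Lie type from the neighbourhoods in their graphs. Graphs are simple and may be infinite, and a set of vertices is identified with the subgraph it induces. We write $\Gm(x)$ for the set of neighbours of $x$ in $\Gm$ and put $\Gm[x]=\{x\}\cup\Gm(x)$. Intersections of such sets are written $\Gm(x,y)$, $\Gm[x,y,z]$ and so on. The graph $\Gm$ is {\it locally} $\Dl$ if $\Gm(x)\cong\Dl$ for all $x$. A {\it covering} $\pi:\Gm'\to\Gm$ is a surjective morphism which maps each $\Gm'[x]$ isomorphically onto $\Gm[\pi(x)]$. A connected graph is {\it simply connected} if it has no proper connected covers.

\medskip

Let $K=GF(q)$, let $\Phi$ be a simply laced root system and let $G(\Phi)$ be the universal Chevalley group of type $\Phi$ over $K$. Its {\it root subgroups} and {\it fundamental subgroups} are the conjugates of the groups
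$$U_\alpha=\{x_\alpha(t)\mid t\in K\}\quad\mbox{and}\quad A_\alpha=\la U_\alpha,U_{-\alpha}\ra\cong SL_2(q),\qquad\alpha\in\Phi,$$
respectively. Two fundamental subgroups are called adjacent if they commute elementwise. We denote the resulting graph by $\Th$ for $G=G(E_8)$ and by $\Dl$ for $H=G(E_7)$. Then $\Th$ is locally $\Dl$.

The local recognition problem asks which connected graphs have the same neighbourhoods as a given one (see \cite{Coh90}). For graphs on fundamental subgroups it is the combinatorial counterpart of identifying a group from the centralizer of a fundamental subgroup; the programme is described in \cite{Gr09}. Following \cite{CCG05}, uniqueness theorems were obtained for linear, symplectic and unitary groups of sufficiently large dimension \cite{Gr04a,Gr04b,AG10}, see also \cite{Cu17}. For exceptional groups the closest work is that of Altmann and Gramlich on type $E_6$ \cite{Al07,Gr09}, in which the graph is supplied with a prescribed reflection graph as a subgraph. To our knowledge the problem for $E_8(q)$ has remained open for every $q$.

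The {\it reflection graph} $\Sg(\Phi)$ is the subgraph formed by the $A_\alpha$, that is, the orthogonality graph on the pairs of opposite roots. For it the answer is due to Buekenhout and Hubaut \cite{BH77} (see also \cite{GHS10}).

\begin{prop} \label{BH}
There are exactly three connected graphs which are locally $\Sg(E_7)$. They have $120$, $128$ and $136$ vertices, and the first is $\Sg(E_8)$.\qed
\end{prop}

Our aim is to obtain the corresponding result for the Chevalley groups. Here too there are additional solutions. Let $V$ be the $56$-dimensional module of $H$ over $K$. For $a\in\Dl$ we have $V=[V,a]\oplus C_V(a)$, with summands of dimensions $24$ and $32$. For $d\in K^*$ put $L=K[s]/(s^2-d)$ and let $H(L)$ be the universal Chevalley group of type $E_7$ over $L$. It acts on $V\otimes L=V\oplus sV$. Let $\Lm_d$ be the graph whose vertices and edges are the images under $H(L)$ of the $K$-subspace $V$ and of the pairs $\{V,V^a\}$, where
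$$V^a=[V,a]\oplus sC_V(a),\qquad a\in\Dl.$$
This graph depends only on $d$ modulo squares. The numbers of vertices are as follows, where $i$ runs through $2,6,8,10,12,14,18$.

\begin{center}
\begin{tabular}{l|l|l}
graph & condition & number of vertices\\ \hline
$\Th$ & & $q^{56}(q^6+1)(q^{10}+1)(q^{12}+1)\frac{q^{30}-1}{q^2-1}$\\
$\Lm_1$ & $q$ odd & $q^{63}\prod(q^i-1)$\\
$\Lm_d$ & $q$ odd, $d$ a non-square & $q^{63}\prod(q^i+1)$\\
$\Lm_1$ & $q$ even & $q^{133}$
\end{tabular}
\end{center}

\begin{main} \label{A}
The graphs $\Th$ and $\Lm_d$ are simply connected and locally $\Dl$. Every connected graph which is locally $\Dl$ is isomorphic to $\Th$ or is covered by one of the graphs $\Lm_d$.
\end{main}

\begin{main} \label{B}
A connected graph which is locally $\Dl$ and has as many vertices as $\Th$ is isomorphic to $\Th$.
\end{main}

Thus there are three simply connected solutions when $q$ is odd and two when $q$ is even, and all connected solutions are finite. Some of the $\Lm_d$ have proper quotients (see the end of Section~\ref{s4}); we do not enumerate these. The coincidence of the local graphs has an analogue in the theory of polars of Chen and Nagano \cite{CN78}, where the compact symmetric space $E_7/A_1D_6$ occurs both in $E_8/A_1E_7$ and in the group $E_7$.

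\medskip

The method comes from the characterization of the Baby Monster graph by Ivanov, Pasechnik and Shpectorov \cite{IPS01}. In their graph a vertex $v$ is, as seen from any neighbour $x$, an involution acting on $\Gm(x)$. They determine the automorphisms of the common neighbourhood of an edge, use this to compare the actions seen from its two ends, and so extend the local actions beyond the first neighbourhood. We do the same with the involution replaced by a group $SL_2(q)$. The new feature is that the comparison can fail: the group attached to $v$ at one end of an edge may be attached to another vertex at the other end. We show that this happens everywhere or nowhere, and that in the former case exactly one further invariant, a square class, survives.

Sections~\ref{s2} and \ref{s3} collect what we need about $\Dl$ and about the neighbourhood of a vertex in $\Dl$. The examples are treated in Section~\ref{s4}. In Section~\ref{s5} we compare the local actions and define the type of a locally $\Dl$ graph. In Section~\ref{s6} we show that the type determines the universal cover, and deduce the theorems.

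\section{The graph $\Dl$} \label{s2}

For Chevalley groups we refer to \cite{St68}. Roots have norm $2$ and are identified with coroots, $T$ is the standard split torus, and $\Psi^\perp$ is the set of roots orthogonal to a set $\Psi$ of roots. The first lemma is well known.

\begin{lem} \label{levi}
The stabilizer of $A_\alpha$ in $G(\Phi)$ is $A_\alpha G(\alpha^\perp)T$. The neighbours of $A_\alpha$ are the fundamental subgroups of $G(\alpha^\perp)$.
\end{lem}

\pf The group $A_\alpha$ is doubly transitive on the $q+1$ root subgroups it contains, and the elements normalizing both $U_\alpha$ and $U_{-\alpha}$ form the Levi subgroup $G(\alpha^\perp)T$. A root subgroup lying in this Levi subgroup is normalized by the one-dimensional torus with coroot $\alpha$, hence by a maximal split torus containing that torus. So it is conjugate in the Levi subgroup to some $U_\beta$ with $\beta\perp\alpha$.\qed

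Passing from $\Phi$ to $\alpha^\perp$ takes $E_8$, $E_7$, $D_6$, $D_4$ to $E_7$, $D_6$, $A_1+D_4$, $3A_1$, respectively. Hence every clique of $\Dl$ is conjugate into $\Sg(E_7)$. Moreover, for an edge $\{a,b\}$ the graph $\Dl(a,b)$ consists of one vertex, denoted $a+b$, joined to a disjoint union of $4$-cliques. We call $\{a,b,a+b\}$ a {\it line}.

Let $N$ be the root lattice of $E_7$ and $N^*$ its dual. The radical of $N/2N$ is spanned by the class of a vector $\nu\in2N^*$. Reduction modulo $2N^*$ identifies $\Sg(E_7)$ with the collinearity graph of the polar space of $Sp_6(2)$, and the lines just defined with the lines of this space. Thus $\{A_\alpha,A_\beta,A_\gamma\}$ is a line exactly when $\alpha+\beta+\gamma\equiv\nu \pmod{2N}$. The maximal cliques of $\Dl$, with the lines they contain, are Fano planes.

Let $\wH$ and $\wG$ be the groups generated by the inner, diagonal and field automorphisms of $H$ and $G$. The diagonal automorphisms of $H$ form the group ${\rm Hom}(N,K^*)=N^*\otimes K^*$. A Levi subsystem spans a direct summand of the root lattice. Therefore the stabilizer in $\wG$ of a vertex of $\Th$ induces $\wH$ on its neighbourhood, and the stabilizer $\wH(a)$ of $a\in\Dl$ induces all inner, diagonal and field automorphisms of $G(D_6)$.

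\begin{lem} \label{cent}
The following assertions hold in $\wH$.
\begin{itemize}
\item[{\rm (i)}] If $\{a,b,c\}$ is a triangle but not a line, then the natural map $a\times b\times c\to\wH$ is injective.
\item[{\rm (ii)}] The pointwise stabilizer of $\Dl[a]$ is $a$.
\item[{\rm (iii)}] Let $\{a,b,c\}$ be a line and let $h$ fix $\Dl[a,b]$ pointwise. Then $h$ induces inner-diagonal automorphisms of $a$ and $b$, of which both or neither are inner. If $h$ centralizes $c$, then $h\in a\times b$.
\end{itemize}
\end{lem}

\pf In (i) the kernel is central, so we may assume that $q$ is odd. A nontrivial central element maps to $\lambda\otimes(-1)$, where $\lambda$ is the sum of a nonempty subset of the three roots. It acts nontrivially because $\lambda\notin2N^*$.

Let $\Psi$ be a Levi subsystem and suppose that $h\in\wH$ normalizes every root subgroup of $G(\Psi)$. Since $h$ normalizes $U_\beta$ for all $\beta\in\Psi$, we have $h=gt\sigma$ with $g\in G(\Psi^\perp)$, $t$ diagonal and $\sigma$ a field automorphism. As $U_\beta$ is regular on the other root subgroups of $A_\beta$, the element $t\sigma$ centralizes $U_\beta$. Hence $\sigma=1$ and $t\in M\otimes K^*$, where $M$ is the sublattice of $N^*$ orthogonal to $\Psi$.

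If $\Psi$ is $D_4$ or $D_6$, then a root subgroup of $G(\Psi)$ is determined by the fundamental subgroups of $G(\Psi)$ containing it. So the above applies with $\Psi=D_6$ in (ii), with $\Psi=D_4$ in (iii), and with $\Psi=D_4+A_1$ if $h$ also centralizes $c$. Let $a=A_\alpha$ and $b=A_\beta$. In the first and last cases $M$ is ${\mathbb Z}\alpha$ and ${\mathbb Z}\alpha+{\mathbb Z}\beta$, because there are roots having inner products $(1,0)$ and $(0,1)$ with $(\alpha,\beta)$. This gives (ii) and the end of (iii).

Finally, take a second line $\{c,A_\delta,A_{\delta'}\}$ in a Fano plane on $\{a,b,c\}$. Then $\delta,\delta'\in D_4$ and $\alpha+\beta+\delta+\delta'\in2N$. Thus $t(\alpha)t(\beta)$ is a square. Since $t$ is inner on $A_\alpha$ exactly when $t(\alpha)$ is a square, (iii) follows.\qed

\section{A graph $\Om$} \label{s3}

Let $E$ be a $12$-dimensional space over $K$ with a hyperbolic quadratic form $Q$ and polar form $(\,,)$. Let $\Om$ be the graph on the hyperbolic $4$-subspaces of $E$, adjacency being perpendicularity. Root subgroups of $G(D_6)$ correspond to totally singular lines of $E$, and fundamental subgroups to the pairs formed by some $W\in\Om$ and one of its two reguli. So for $a\in\Dl$ we obtain $\Om$ from $\Dl(a)$ by identifying each $b$ with its {\it twin} $a+b$.

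The group $P\Gamma O(E)$ of projective semisimilitudes acts on $\Dl(a)$. The group $\wH(a)$ induces the subgroup of index $2$ which preserves both families of maximal singular subspaces. A reflection (an orthogonal transvection if $q$ is even) lies outside this subgroup. If its centre is in $W\in\Om$, then it swaps the reguli of $W$ and fixes $W^\perp$ pointwise.

We use Witt's theorem and the fact that the orthogonal group of a hyperbolic space of dimension greater than $4$ is generated by reflections \cite{Ta92}. By the former, a $k$-subspace of a hyperbolic space of dimension at least $2k$ lies in a hyperbolic $2k$-subspace. Call $W,W'\in\Om$ {\it near} if $\dim(W+W')\le5$. Near vertices have a common neighbour, and a reflection takes each vertex to a near one. In particular $\Om$ is connected.

\begin{lem} \label{tang}
Let $W\in\Om$ be properly contained in a subspace $S$. Then $S$ is spanned by members of $\Om$, and every tangent plane of the quadric in $W$ has the form $W\cap W'$ with $W'\in\Om$, $W'\le S$.
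\end{lem}

\pf Let $f\in W$ be a nonzero singular vector, let $e\in W$ be singular with $(e,f)=1$, and let $0\ne v\in S\cap W^\perp$. Then $W'=(W\cap f^\perp)+\la e+v-Q(v)f\ra$ belongs to $\Om$, meets $W$ in $W\cap f^\perp$, and $v\in W+W'$.\qed

Notice that a collineation of $W$ is determined by its effect on the tangent planes.

\begin{prop} \label{aut}
Every automorphism $\varphi$ of $\Om$ is induced by an element of $P\Gamma O(E)$.
\end{prop}

\pf Fix $W\in\Om$. For $W'\ne W$ write $W+W'=W\oplus D$ with $0\ne D\le W^\perp$. Then $\Om(W,W')$ is the set of members of $\Om$ in $W^\perp\cap D^\perp$. If $\dim D\le2$, this set is nonempty and spans $W^\perp\cap D^\perp$ by (\ref{tang}). By the same lemma all $D$ of dimension $1$ occur. Hence the maximal sets of the form $\Om(W,W')$ correspond bijectively to the projective points of $W^\perp$. Three points are collinear exactly when one of their sets contains the intersection of the other two.

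Thus $\varphi$ induces a collineation $\varphi_W:W^\perp\to\varphi(W)^\perp$ such that, for $W_2\in\Om(W)$, a point $v$ is perpendicular to $W_2$ if and only if $\varphi_W(v)$ is perpendicular to $\varphi(W_2)$. Given $W_1\in\Om(W)$, take for $W_2$ the third vertex of the unique triangle on $W$ and $W_1$. We obtain $\varphi_W(W_1)=\varphi(W_1)$.

The restriction of $\varphi_W$ to $W_1$ is independent of $W\in\Om(W_1)$. Indeed, using reflections of $W_1^\perp$, it suffices to compare two near vertices $W,W'$. By (\ref{tang}), applied to $W_1<(W+W')^\perp$, the maps $\varphi_W$ and $\varphi_{W'}$ agree on the tangent planes of $W_1$. Denote the restriction by $\psi_{W_1}$. If $W_1$ and $W_1'$ are near, then $\psi_{W_1}$ and $\psi_{W_1'}$ agree on $W_1\cap W_1'$, since both can be computed from a common neighbour.

Next we show that any $W_1,W_1'\in\Om$ containing a vector $v\ne0$ differ by a product of reflections fixing $v$. Choose singular vectors $e\in W_1$, $e'\in W_1'$ with $(v,e)=(v,e')=1$. If $(e,e')\ne0$, then the reflection with centre $e-e'$ fixes $v$ and maps $e$ to $e'$. If $(e,e')=0$ and $e\ne e'$, then $v,e,e'$ are independent and some vector $e''$ has product $1$ with each of them. Adding a vector from a hyperbolic plane in $\la v,e,e',e''\ra^\perp$, we make $e''$ singular, and then pass from $e$ to $e'$ through $e''$. Once $e=e'$, reflections of $\la e,v\ra^\perp$ finish the job.

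Consequently the $\psi_{W_1}$ are restrictions of a single permutation of the points of $E$. Every projective line lies in a member of $\Om$, so this permutation is induced by a semilinear map. Transporting $Q$ by that map gives a form $Q'$ with the same hyperbolic $4$-spaces. They have the same orthogonal complements, since $W^\perp$ is spanned by $\Om(W)$. If the polar form of $Q'$ is $(mx,y)$, then the linear map $m$ stabilizes every member of $\Om$, and by (\ref{tang}) it is a scalar. After rescaling, $Q'$ and $Q$ have the same polar form, which completes the proof for odd $q$.

For even $q$ we have $Q'(x)=Q(x)+(x,u)^2$ for some $u$. The Arf invariant of $Q'$ on $W\in\Om$ is $Q(u_W)$, where $u_W$ is the projection of $u$ to $W$. If $u\ne0$, then by Witt's theorem $Q(u_W)$ takes all values in $K$, so some $W$ is not hyperbolic for $Q'$. Hence $u=0$.\qed

\section{The examples} \label{s4}

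For $\lambda\in N$ let $\lambda(s)$ be the corresponding element of the torus of $H(L)$. It multiplies the weight space of weight $\mu$ by $s^{(\lambda,\mu)}$, so the vertex $V_\lambda=\lambda(s)V$ determines and is determined by $\lambda$ modulo $2N$. Since $(\nu,\mu)$ is odd for all weights $\mu$ of $V$, we have
$$V_{\alpha+\nu}=V^a\qquad\mbox{for }a=A_\alpha.$$
Thus $V^a$ is indeed a vertex, and an element of $H(L)$ swaps it with $V$. The stabilizer of $V$ in $H(L)$ is $H$. It follows that the neighbours of $V$ are exactly the $V^a$, and that $|\Lm_d|=|H(L):H|$ is as in the table.

\begin{lem} \label{loc}
The graph $\Lm_d$ is locally $\Dl$.
\end{lem}

\pf Let ${\mathfrak h}\le{\rm End}(V)$ be the Lie algebra of $H$. The annihilator of $C_V(A_\alpha)$ in ${\mathfrak h}$ is $\la e_\alpha,e_{-\alpha},h_\alpha\ra$. Indeed, for each root $\beta\ne\pm\alpha$ there is a weight $\mu\perp\alpha$ with $(\mu,\beta)=-1$, and the weights orthogonal to $\alpha$ generate a direct summand of rank $6$ in $N^*$. So for $b\in\Dl$ the annihilator of $C_V(b)$ generates an associative algebra $B\cong M_2(K)$, which acts on $[V,b]=BV$ as on twelve natural modules. In particular $C_V(b)$ determines $b$, and $b\mapsto V^b$ is injective.

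If $\{A_\alpha,A_\beta,A_\gamma\}$ is a line, then $(\alpha+\nu)-(\beta+\nu)\equiv\gamma+\nu$, so $V_{\alpha+\nu}$ and $V_{\beta+\nu}$ are adjacent. Hence edges of $\Dl$ go to edges.

Conversely, let $V^a$ and $V^b$ be adjacent. Then $V^a\cap V^b$ and $sV^a\cap V^b$ have dimensions $24$ and $32$ over $K$. These two spaces are
\begin{gather*}
([V,a]\cap[V,b])\oplus s(C_V(a)\cap C_V(b)),\\
(C_V(a)\cap[V,b])\oplus s([V,a]\cap C_V(b)).
\end{gather*}
So $V$ is the direct sum of the four intersections which appear here. In other words, $C_V(b)$ and $[V,b]$ are graded subspaces for the ${\mathbb Z}/2$-grading $V=C_V(a)\oplus[V,a]$. Counting dimensions, the homogeneous parts of $[V,b]$ have dimensions $16$ and $8$.

The algebra ${\mathfrak h}$ is graded, hence so is $B=B_0\oplus B_1$. An invertible element of $B_1$ would interchange the homogeneous parts of $[V,b]$. Thus $B_1$ is a linear space of singular $2\times2$ matrices, and it lies in a proper one-sided ideal. The two-sided ideal $B_1+B_1B_1$ lies there as well, whence $B_1=0$. Therefore $b$ stabilizes $C_V(a)$ and so normalizes $a$. By symmetry $a$ normalizes $b$. A nontrivial normal subgroup of $a$ has fixed space $C_V(a)$, and likewise for $b$. Hence $[a,b]\le a\cap b=1$.\qed

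We shall use the fact that $G$, $H$ and $H(L)$ are presented by the generators $x_\alpha(t)$ subject to additivity in $t$ and the Chevalley commutator relations. Over finite fields this is Steinberg's theorem \cite{St68}, and the case $L=K\times K$ follows from it. For even $q$ the ring $L$ is the ring of dual numbers over $K$. Then the kernel $K_2(E_7,L)$ is a quotient of $K_2(A_6,L)$ by \cite{Ste73}, and the latter group is trivial by \cite{DS75}.

\begin{prop} \label{sc}
The graphs $\Dl$, $\Th$ and $\Lm_d$ are simply connected.
\end{prop}

\pf Let $\Gm$ be one of these graphs and let $F$ be $H$, $G$ or $H(L)$, respectively. Then $F$ is transitive on ordered edges. Let $\Sg$ be $\Sg(E_7)$, $\Sg(E_8)$ or the subgraph on the $128$ vertices $V_\lambda$. The first is the collinearity graph of a polar space of rank $3$, so it is simply connected. The other two are connected and locally $\Sg(E_7)$, so they are simply connected by (\ref{BH}).

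Call $x_\alpha(t)$ {\it basic} if $t\in K$ or, in the case of $\Lm_d$, if $t\in K\cup sK$. We attach to each nontrivial basic element a set of vertices of $\Sg$ which it fixes. For $\Dl$ and $\Th$ this set is $\Sg[A_\alpha]$. For $\Lm_d$ and $t\in s^iK$ it is $\{V_\lambda\mid(\alpha,\lambda)\equiv i\bmod 2\}$. All these sets are connected. In the last case this is because the vectors $\beta+\nu$, with $\beta=\alpha$ or $\beta\perp\alpha$, span the hyperplane orthogonal to $\alpha$ in $N/2N$. Since the basic elements generate $F$ and stabilize the component of $\Gm$ containing $\Sg$, the graph $\Gm$ is connected.

Let $\widetilde\Gm$ be the universal cover and choose in it a lift $\widetilde\Sg$ of $\Sg$. Lift each basic element to the automorphism of $\widetilde\Gm$ which fixes the copy in $\widetilde\Sg$ of the attached set. A relation valid in $F$ holds between lifts whenever they fix a common vertex. This gives additivity on $K$ and on $sK$. If $\beta\ne\pm\alpha$, then the sets attached to basic elements $x_\alpha(t)$, $x_\beta(u)$ and to their commutator (if nontrivial) have a common vertex. For $\Dl$ and $\Th$ take a root orthogonal to $\alpha$ and $\beta$; for $\Lm_d$ use that $\alpha$ and $\beta$ are independent functionals on $N/2N$. So the commutator relations hold for the lifts of basic elements.

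In the case of $\Lm_d$ and $t,u\in K$, the lifts of $x_\alpha(t)$ and $x_\alpha(su)$ commute: write $\alpha=\beta+\gamma$ and express the second as a commutator. Define the lift of $x_\alpha(t+su)$ to be their product. All defining relations now follow by expanding commutators. Thus in each case the action of $F$ lifts to $\widetilde\Gm$.

For basic $x_\alpha(t)\ne1$ the element $x_\alpha(t)x_{-\alpha}(-t^{-1})x_\alpha(t)$ stabilizes $\Sg$ and fixes a vertex of $\widetilde\Sg$. Hence it stabilizes $\widetilde\Sg$. The group generated by these elements is transitive on $\widetilde\Sg$ and contains $T$, which therefore fixes $\widetilde\Sg$ pointwise. The stabilizer $F(o)$ of a vertex $o\in\Sg$ is generated by $T$ and the basic elements whose attached sets contain $o$ (see (\ref{levi})). So $F(o)$ fixes the lift $\tilde o\in\widetilde\Sg$, and the orbit $F\tilde o$ maps bijectively onto $\Gm$. This orbit contains one neighbour of $\tilde o$, hence all of them, hence the whole of $\widetilde\Gm$.\qed

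To conclude the section we exhibit proper quotients. Let $q>2$ be even. The map $\xi\mapsto(1+(1+s)\xi)V$ identifies $\Lm_1$ with a Cayley graph of the additive group of ${\mathfrak h}$, the generators being the projections onto $C_V(a)$ along $[V,a]$. The scalars lie in ${\mathfrak h}$. Suppose that a scalar $c$ with $c^2\ne c$ is a sum $e+f+g$ of three idempotents, possibly zero. Squaring $e+f=c+g$ gives $ef+fe=c^2+c$, and multiplying by $e$ on both sides gives $e=0$, which is absurd. So translation by $c$ moves each vertex to distance at least $4$, and the quotient by this involution is locally $\Dl$.

\section{Locally $\Dl$ graphs} \label{s5}

From now on $\Gm$ is a connected graph which is locally $\Dl$. For each $x\in\Gm$ choose an isomorphism $i_x:\Gm(x)\to\Dl$, and call the maps $hi_x$, $h\in\wH$, the {\it frames} at $x$. If $i$ is a frame and $v\in\Gm(x)$, then the group $i(v)$ acts on $\Gm(x)$ through $i$. The resulting permutation group
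$$A^x_v\cong SL_2(q)$$
is independent of $i$. It fixes $v$ and all neighbours of $v$ in $\Gm(x)$.

For a triangle $\{x,y,z\}$ let $x+y+z$ be the unique vertex of $\Gm(x,y,z)$ adjacent to all the others. We call $\{x,y,z,x+y+z\}$ a {\it block}. The blocks through $x$ correspond to the lines of $\Gm(x)$. Hence a maximal clique has $8$ vertices, and its blocks are the planes of an affine $3$-space over $GF(2)$. Sums of vertices are taken in such a space; a frame at $x$ is linear on it when $x$ is taken as the origin.

Let $\Om_{xy}\cong\Om$ be the graph of twin pairs $\{v,v+x+y\}$ in $\Gm(x,y)$. Let $\cQ_{xyz}$ be the set of $4$-cliques into which $\Gm(x,y,z)\setminus\{x+y+z\}$ splits.

\begin{lem} \label{faith}
\begin{itemize}
\item[{\rm (i)}] For $v\in\Gm(x,y)$ the group $A^x_v$ acts faithfully on $\Om_{xy}$. It induces there the same group as exactly one of $A^y_v$ and $A^y_{v+x+y}$.
\item[{\rm (ii)}] For $Z\in\cQ_{xyz}$ the four groups $A^x_v$, $v\in Z$, act faithfully on $\cQ_{xyz}$ and induce four different groups.
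\end{itemize}
\end{lem}

\pf The simple groups $P\Omega_{12}^+(q)$ and $P\Omega_8^+(q)$ act faithfully on $\Om_{xy}$ and $\cQ_{xyz}$, and distinct fundamental subgroups embed in them with distinct images. Choose frames $i$ at $x$ and $j$ at $y$ with $i(y)=j(x)=a$. By (\ref{aut}) the automorphism $ji^{-1}$ of $\Dl(a)$ acts on $\Om$ as some $g\in P\Gamma O(E)$. Read in the frame $j$, the group $A^x_v$ acts on $\Om_{xy}$ as the fundamental subgroup $g(i(v))$, which is $j(v)$ or its twin.\qed

Define $\ep_{xy}(v)\in GF(2)$ so that $A^x_v$ corresponds in (\ref{faith} (i)) to the vertex $v+\ep_{xy}(v)(x+y)$. Clearly
$$\ep_{xy}(v)=\ep_{yx}(v)=\ep_{xy}(v+x+y).$$

\begin{lem} \label{eps}
The value $\ep=\ep_{xy}(v)$ is the same for all triangles $\{x,y,v\}$.
\end{lem}

\pf Let $v\in Z\in\cQ_{xyz}$, and put
\begin{align*}
v_1&=v+\ep_{xy}(v)(x+y),\\
v_2&=v_1+\ep_{yz}(v_1)(y+z),\\
v_3&=v_2+\ep_{zx}(v_2)(z+x).
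\end{align*}
These vertices lie in $Z$. The members of $\cQ_{xyz}$ are unions of twin pairs for each of the three edges. Hence $A^x_v$, $A^y_{v_1}$, $A^z_{v_2}$ and $A^x_{v_3}$ induce the same group on $\cQ_{xyz}$, and $v_3=v$ by (\ref{faith} (ii)). The only nontrivial relation between $x+y$, $y+z$, $z+x$ is that their sum is zero, so
$$\ep_{xy}(v)=\ep_{yz}(v_1)=\ep_{zx}(v_2).$$
In particular $\ep_{xy}(v)=0$ implies $\ep_{yz}(v)=\ep_{zx}(v)=0$. By symmetry the three functions coincide on $Z$. They are then invariant under translation by $x+y$ and by $y+z$, so they are constant on $Z$.

Any two adjacent vertices of $\Om_{xy}$ make up such a clique $Z$, for a suitable $z$. As $\Om$ is connected, $\ep_{xy}$ is constant. The constant is the same for the three edges of a triangle, and the result follows since $\Dl$ and $\Gm$ are connected.\qed

For each $a\in\Dl$ fix, once and for all, a reflection $r_a$ acting on $\Dl(a)$, and let $\tau_a$ be the automorphism $b\mapsto a+b$ of $\Dl(a)$. Frames $i$ and $j$ at adjacent vertices $x$ and $y$ form a {\it standard pair} if $i(y)=j(x)=a$ and $ji^{-1}$ acts on $\Dl(a)$ as $r_a$ when $\ep=0$, and as $\tau_a$ when $\ep=1$.

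\begin{lem} \label{std}
For every frame $i$ at $x$ and every $y\in\Gm(x)$ there is a frame $j$ at $y$ such that $(i,j)$ is standard. It is unique up to composition with an element of $i(y)$.
\end{lem}

\pf Uniqueness is (\ref{cent} (ii)). In the notation of the proof of (\ref{faith}), we have $ji^{-1}=g\tau_a^\ep$ by (\ref{eps}). Changing $j$ by an element of $\wH(a)$, we may assume that $g=r_a^\delta$ with $\delta\in\{0,1\}$. We must show that $\delta\ne\ep$.

Choose $z\in\Gm(x,y)$ such that the $4$-space $W$ of $i(z)$ contains the centre of $r_a$. Choose $v\in\Gm(x,y,z)$ different from $x+y+z$, and put $v'=v+x+z$. The $4$-spaces of $i(v)$ and of $i(v')=i(v)+i(z)$ are perpendicular to $W$. Therefore
$$j(z)=i(z)+(\delta+\ep)a,\quad j(v)=i(v)+\ep a,\quad j(v')=i(v)+i(z)+\ep a.$$
By linearity, $j(v')=j(v)+j(x)+j(z)=i(v)+i(z)+(\delta+1)a$. Hence $\ep=\delta+1$.\qed

For $v\in\Gm(x,y)$ let
$$\kappa_{xy}:A^x_v\longrightarrow A^y_{v+\ep(x+y)}$$
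be the isomorphism which preserves the action on $\Om_{xy}$. Its inverse is $\kappa_{yx}$.

\begin{lem} \label{cocycle}
Let $\{x,y,z,v\}$ be a $4$-clique. If it is not a block, or if $\ep=0$, then $\kappa_{yz}\kappa_{xy}=\kappa_{xz}$ on $A^x_v$.
\end{lem}

\pf If the clique is not a block, then both sides preserve the action on $\cQ_{xyz}$, which is faithful. If it is a block and $\ep=0$, take $u\in\Gm(x,y,z,v)$. By the first case $\kappa_{xy}=\kappa_{uy}\kappa_{xu}$, $\kappa_{yz}=\kappa_{uz}\kappa_{yu}$ and $\kappa_{xz}=\kappa_{uz}\kappa_{xu}$ on the groups attached to $v$, and the result follows.\qed

When $\ep=1$ the blocks carry further information.

\begin{lem} \label{theta}
Suppose that $\ep=1$, and let $\{x,y\}$ be an edge.
\begin{itemize}
\item[{\rm (i)}] The isomorphism $\theta_{xy}=\kappa_{zy}\kappa_{xz}:A^x_y\to A^y_x$ is independent of $z\in\Gm(x,y)$.
\item[{\rm (ii)}] Read in a standard pair of frames, $\theta_{xy}$ is an inner-diagonal automorphism of $SL_2(q)$. Whether it is inner depends neither on the pair nor on the edge.
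\end{itemize}
\end{lem}

\pf Let $z,u\in\Gm(x,y)$ be adjacent but not twins. Neither $\{x,z,u,y\}$ nor $\{z,u,y,x+y+z\}$ is a block. So (\ref{cocycle}) gives
$$\kappa_{uy}\kappa_{xu}=\kappa_{uy}\kappa_{zu}\kappa_{xz}=\kappa_{zy}\kappa_{xz}$$
on $A^x_y$, and (i) follows from the connectedness of $\Om$.

Since $\tau_a$ acts trivially on $\Om$, each $\kappa$ becomes an identity map when read in a standard pair. Let $i,j,k$ be frames at the vertices $x,y,z$ of a triangle, with $(i,j)$ and $(i,k)$ standard. Choose $h\in\wH$ such that $(j,hk)$ is standard, and put $a=i(y)$, $b=i(z)$. With the convention that a frame sends its own vertex to $0$, for $v\in\Gm[x,y,z]$ we have
$$hk(v)=j(v)+j(z)=i(v)+i(z)=k(v).$$
Thus $h$ fixes $\Dl[a,b]$ pointwise. In the pair $(i,j)$ the map $\theta_{xy}$ is conjugation of $a$ by $h$. In the pair $(i,k)$ the map $\theta_{xz}=\kappa_{yz}\kappa_{xy}$ is conjugation of $b$ by $h^{-1}$. By (\ref{cent} (iii)) both are inner-diagonal, and both or neither are inner.

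By (\ref{std}), changing the standard pair alters $\theta_{xy}$ only by conjugation and by an inner automorphism. Since $\theta_{yx}=\theta_{xy}^{-1}$ and both $\Dl$ and $\Gm$ are connected, (ii) follows.\qed

\begin{defi} \label{type}
The graph $\Gm$, with its chosen frames, has type $0$ if $\ep=0$. If $\ep=1$, it has type $+$ or $-$ according as the automorphisms in $(\ref{theta}~{\rm(ii)})$ are inner or not.
\end{defi}

Type $-$ cannot occur for even $q$. We always equip $\Th$ with the frames induced by elements of $\wG$. Then $A^x_v$ is induced by the subgroup $v$ of $G$ for every $x\in\Th(v)$, so $\Th$ has type $0$.

\section{A characterization of the graphs $\Th$ and $\Lm_d$} \label{s6}

In the first two subsections $\Gm$ and $\Gm'$ are connected locally $\Dl$ graphs, with chosen frames, and of the same type.

\subsection{Charts on a clique}

A {\it chart} at $x\in\Gm$ is an isomorphism $\varphi:\Gm[x]\to\Gm'[x']$, for some $x'=\varphi(x)$, which carries frames to frames. It induces isomorphisms $A^x_v\to A^{x'}_{\varphi(v)}$. Charts at adjacent vertices $x$ and $y$ are {\it compatible} if they agree on $\Gm[x,y]$. In that case they carry $\kappa_{xy}$ to the corresponding map in $\Gm'$. They are {\it matched} if they are compatible and, when $\ep=1$, also carry $\theta_{xy}$ to the corresponding map. By (\ref{cent} (ii)) we have the following.

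\begin{lem} \label{diff}
If charts $\chi_1,\chi_2$ at $z$ are compatible with the same chart at $x$, then $\chi_1^{-1}\chi_2\in A^z_x$.\qed
\end{lem}

\begin{lem} \label{edge}
Every chart $\varphi$ at $x$ is matched with some chart at each $y\in\Gm(x)$.
\end{lem}

\pf Take a frame $i'$ at $\varphi(x)$ and put $i=i'\varphi$. By (\ref{std}) there are frames $j$ at $y$ and $j'$ at $\varphi(y)$ such that $(i,j)$ and $(i',j')$ are standard. The chart $(j')^{-1}j$ is compatible with $\varphi$. If $\ep=1$, then the two maps $\theta$, read in these pairs, differ by an inner automorphism of $i(y)$, because the types are equal. Composing $j$ with a suitable element of $i(y)$ makes them coincide.\qed

\begin{lem} \label{tri}
Let $\varphi,\psi$ be matched charts at $x,y$. At each $z\in\Gm(x,y)$ there is a unique chart matched with both.
\end{lem}

\pf Uniqueness follows from (\ref{diff}), since $A^z_x\cap A^z_y=1$. Let $\chi_1$ and $\chi_2$ be charts at $z$ compatible with $\varphi$ and $\psi$, respectively, and put $w=x+y+z$. Then $h=\chi_2^{-1}\chi_1$ fixes $\Gm[x,y,z]$ pointwise.

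The isomorphism induced by $\chi_1$ on $A^z_w$ is determined by $\varphi$ through $\kappa_{zx}$. The one induced by $\chi_2$ is determined by $\psi$ through $\kappa_{zy}$. So they are equal provided that $\varphi$ and $\psi$ carry the map
$$\kappa_{zy}\kappa_{xz}:\kappa_{zx}(A^z_w)\longrightarrow\kappa_{zy}(A^z_w)$$
to the corresponding map in $\Gm'$. If $\ep=0$, this map is $\kappa_{xy}$ by (\ref{cocycle}); if $\ep=1$, it is $\theta_{xy}$. In either case the proviso holds, and $h$ centralizes $A^z_w$.

By (\ref{cent} (iii)), $h=h_2h_1$ with $h_1\in A^z_x$ and $h_2\in A^z_y$. The chart $\chi=\chi_1h_1^{-1}=\chi_2h_2$ is compatible with both $\varphi$ and $\psi$. It is matched with them, because the map $\theta$ on one edge of a triangle is composed of the maps $\kappa$ on the other two.\qed

\begin{lem} \label{tet}
In the situation of $(\ref{tri})$, the charts $\chi$ and $\omega$ obtained at adjacent vertices $z,u\in\Gm(x,y)$ are matched.
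\end{lem}

\pf Suppose first that $\{x,y,z,u\}$ is not a block. Let $\omega_1$ be the chart at $u$ matched with $\varphi$ and $\chi$, and $\omega_2$ the one matched with $\psi$ and $\chi$. By (\ref{diff}),
$$\omega^{-1}\omega_1\in A^u_x,\qquad\omega_1^{-1}\omega_2\in A^u_z,\qquad\omega_2^{-1}\omega\in A^u_y.$$
The product of these elements is $1$, so each is trivial by (\ref{cent} (i)). Thus $\omega=\omega_1$.

If $\{x,y,z,u\}$ is a block, take $v\in\Gm(x,y,z,u)$ and the chart at $v$ matched with $\varphi$ and $\psi$. By the first case it is matched with $\chi$ and with $\omega$. Now apply the first case with $v$ in place of $y$.\qed

\subsection{Extending a chart}

Let $\varphi$ be a chart at $x$. Consider the charts at neighbours of $x$ which are matched with $\varphi$, and join two of them if they are matched with each other. By (\ref{edge}), (\ref{tri}) and (\ref{tet}) this graph covers $\Gm(x)\cong\Dl$. By (\ref{sc}) each of its components maps isomorphically onto $\Gm(x)$. We call $\varphi$ together with one component a {\it germ} at $x$. Thus a germ is a family of charts $\varphi_v$, $v\in\Gm[x]$, matched along all edges. For any $y\in\Gm(x)$, every matched pair $(\varphi_x,\varphi_y)$ belongs to exactly one germ at $x$.

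The rest is the usual construction of a developing map. Let $\cG$ be the graph of all germs, in which germs at $x$ and $y$ are adjacent if $x$ and $y$ are adjacent and the germs have the same charts at $x$ and at $y$.

\begin{prop} \label{common}
Every component of $\cG$ covers both $\Gm$ and $\Gm'$, by the maps which send a germ $(\varphi_v)$ at $x$ to $x$ and to $\varphi_x(x)$.
\end{prop}

\pf A germ $(\varphi_v)$ at $x$ has exactly one neighbour over each $y\in\Gm(x)$. By the uniqueness in (\ref{tri}), this neighbour has the chart $\varphi_z$ at every $z\in\Gm(x,y)$. Hence the neighbours over $y$ and $z$ are adjacent exactly when $y$ and $z$ are. So the first map is an isomorphism on closed neighbourhoods. Since $\varphi_y(y)=\varphi_x(y)$, the second map is, on such a neighbourhood, the first one followed by $\varphi_x$. Both maps are onto because $\Gm$ and $\Gm'$ are connected.\qed

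\subsection{Quotients of $\Th$}

To exclude proper quotients of $\Th$ we need two lemmas.

\begin{lem} \label{share}
Two vertices of $\Th$ which contain a common root subgroup have a common neighbour.
\end{lem}

\pf We may take the vertices to be $A_\alpha$ and $A_\alpha^u$, with $u$ in the unipotent radical $R$ of $N_G(U_\alpha)$. The quotient $R/U_\alpha$ is the module $V$ for $G(\alpha^\perp)=H$. We simplify the image of $u$ in $V$ by conjugating in $H$.

Under $E_6$ the module splits as $1+27+27+1$. If the image is nonzero, we make its first coordinate nonzero by an element of the Weyl group, and then clear the adjacent summand $27$ by root elements. The other summand $27$ splits under $D_5$ as $1+16+10$, and in the same way $G(E_6)$ clears the summand $16$. Finally $10=1+8+1$ under $D_4$, and $G(D_5)$ clears the summand $8$. Now $u$ is a product of elements $x_\beta(t)$ with $\beta$ orthogonal to $D_4$. Any fundamental subgroup of $G(D_4)$ is a common neighbour.\qed

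The next lemma is contained in the classification of opposition diagrams \cite{PVM19a,PVM19b}. We give a direct proof, which begins with an argument of Abramenko and Brown \cite{AB09}.

\begin{lem} \label{opp}
For every $g\in\wG$ there is a root subgroup $X$ such that $gX$ is equal or opposite to $X$.
\end{lem}

\pf In the building of $G$ choose a chamber $C$ for which the Weyl distance $w$ from $C$ to $gC$ has maximal length. If $w=1$, then $g$ fixes a root subgroup, so assume $w\ne1$. Let $J$ be the set of simple reflections $r$ with $\ell(rw)>\ell(w)$.

Let $r\in J$ and let $P$ be the $r$-panel of $C$. For $C'\in P\setminus\{C\}$ the distance from $C'$ to $gC$ is $rw$. By maximality $gC'$ is the projection of $C'$ to $gP$. There are at least two such $C'$, so the projection from $P$ to $gP$ is not constant, which forces $rw=wr$. Thus $w^{-1}$ fixes the simple roots in $J$ and makes the others negative. If $w_J$ is the longest element of $\la J\ra$, then $w^{-1}w_J$ makes all simple roots negative. Hence $w=-w_J$, and $w_J$ acts as $-1$ on the roots of $J$.

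It follows that every vertex of $C$ whose type is not in $J$ is opposite to its image, and that the components of $J$ have types among $A_1$, $D_4$, $D_6$, $E_7$. In the Bourbaki numbering, such a set $J$ cannot contain all of $3,4,6,8$: the component of $3$ and $4$ would have to contain $2$ and $5$, then $6$, $7$ and $8$.

The vertices of types $8,6,4,3$ correspond to subspaces of dimensions $1,3,5,7$ in the Lie algebra of $G$, consisting of root elements. Opposite subspaces are paired non-degenerately by the invariant form $f$. So on some such subspace of odd dimension the sesquilinear form $f(e,ge')$ is non-degenerate. If $f(e,ge)$ vanished identically on it, the form would be bilinear and alternating, which is impossible. Hence $f(e,ge)\ne0$ for some root element $e$, and its root subgroup is opposite to its image.\qed

\begin{prop} \label{zero}
If $\Gm$ has type $0$, then $\Gm\cong\Th$.
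\end{prop}

\pf Take $\Gm'=\Th$. The group $\wG$ acts on $\cG$ by composition. It is transitive on the charts $\varphi$ at a given vertex $x$. The subgroup $\varphi(x)$ of $G$ fixes $\varphi$, and by (\ref{diff}) it is transitive on the charts compatible with $\varphi$ at a given neighbour of $x$. So $\wG$ is transitive on the germs at $x$.

By (\ref{common}) and (\ref{sc}) a component $\cG_0$ of $\cG$ maps isomorphically onto $\Th$, which gives a covering $\pi:\Th\to\Gm$. Two germs in $\cG_0$ at the same vertex differ by some $g\in\wG$. This element stabilizes $\cG_0$, so $\pi g=\pi$.

Take $X$ as in (\ref{opp}) and a vertex $b\in\Th$ containing $X$ and $gX$. Then $b$ and $gb$ both contain $gX$, so they have a common neighbour by (\ref{share}). Since $\pi$ is injective on neighbourhoods, $gb=b$. A covering transformation with a fixed vertex is trivial. Hence the two germs coincide and $\pi$ is an isomorphism.\qed

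\subsection{Proof of Theorems~\ref{A} and \ref{B}}

By (\ref{levi}), (\ref{loc}) and (\ref{sc}) the graphs in the table of Section~\ref{s1} are simply connected and locally $\Dl$. Choose frames on the $\Lm_d$. For a fixed $q$ these graphs have different numbers of vertices, so by (\ref{common}) they have different types. There are three graphs and three possible types for odd $q$, and two of each for even $q$. Hence the $\Lm_d$ represent all the possible types other than $0$.

Let $\Gm$ be any connected locally $\Dl$ graph. If it has type $0$, then $\Gm\cong\Th$ by (\ref{zero}). Otherwise, by (\ref{common}), it has a connected cover in common with some $\Lm_d$, and this cover is $\Lm_d$ itself by (\ref{sc}). This proves Theorem~\ref{A}.

If $\Lm_d$ covers $\Gm$, then $|\Gm|$ divides $|\Lm_d|$. By Zsigmondy's theorem there is a prime modulo which $q$ has order $30$. The table shows that this prime divides $|\Th|$ but not $|\Lm_d|$, and Theorem~\ref{B} follows.\qed

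\end{document}
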